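\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator{\Ael}{Ael}
\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Affine foliated structures]{Classification of affine foliated structures of the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear subspace of the space of bounded holomorphic quadratic differentials cuts the Bers embedding of the universal Teichm\"uller space into affine slices. We ask when these slices are the cosets of a group, so that the quotient Bers embedding is well-defined and injective. We give a necessary and sufficient condition for the subspaces defined by size conditions, and we determine all closed subspaces with this property. Injectivity comes from an Ahlfors--Weill estimate that needs no smallness assumption. We also show that the $p$-integrable Teichm\"uller space gives such a foliation for every $p\ge1$ and every Fuchsian group. The bound on $p$ is sharp, and the circle diffeomorphisms of a fixed H\"older class give no such foliation.
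\end{abstract}

\maketitle

\section{Introduction}\label{1}

The universal Teichm\"uller space $T$ has a group structure, and the Bers embedding $\beta$ into the Banach space $B$ of bounded holomorphic quadratic differentials gives it an affine structure. Gardiner and Sullivan \cite{GS} found a case in which the two fit together: every coset of the little Teichm\"uller space $T_0$ is sent into a translate of a subspace $B_0\subset B$. Kahn showed that distinct cosets go to distinct translates (see \cite[Section 16.8]{GL}), and Earle, Markovic and Saric \cite{EMS} proved this for arbitrary Riemann surfaces. In this situation, one says that $T$ has an affine foliated structure, or that the quotient Bers embedding is well-defined and injective.

Matsuzaki \cite{M} obtained the same conclusion for the $p$-integrable Teichm\"uller space $T^p$ with $p\ge2$, for its analogue for Fuchsian groups satisfying the Lehner condition (cf.\ \cite{Y}), and for the space $T_0^{>0}$ of circle diffeomorphisms whose derivatives are H\"older continuous of some exponent. The well-definedness for $p=2$ is due to Takhtajan and Teo \cite{TT}. It is also remarked in \cite{M} that a fixed H\"older exponent is unlikely to work. Related theorems are known for the VMO subspace of the BMO Teichm\"uller space \cite{WZ,WM1} and for piecewise symmetric homeomorphisms \cite{WM2}. The Bers embedding of $T^p$ itself was constructed for $p\ge1$ by Wei and Matsuzaki \cite{WM3}. Each of these works deals with a particular class.

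In this paper, we replace the list of examples by a classification. In Section \ref{3}, we prove that any two points of $T$ have Beltrami coefficients whose difference is locally dominated by the difference of their Bers images (Theorem \ref{global}). This is a nonlinear, pointwise form of injectivity. In Section \ref{4}, we use it to extend \cite[Theorems 4.1 and 4.2]{M} to all $p\ge1$ and all Fuchsian groups.

The two main theorems are stated in Sections \ref{5} and \ref{7}. Theorem \ref{main} concerns classes defined by the size of Beltrami coefficients and of quadratic differentials, which we formalize as coarse ideals. For such a class, the quotient Bers embedding is well-defined if and only if the class is stable under quasiconformal changes of variable and under integration against $e^{-ad(z,w)}$ for every $a>1$, where $d$ is the hyperbolic distance. It is then automatically injective. The necessity is proved in Section \ref{6}. Theorem \ref{closed} assumes no size condition. It says that the closed subspaces of $B$ inducing affine foliated structures correspond bijectively to the closed, quasiconformally invariant coarse ideals.

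As applications, we show in Section \ref{8} that the range $p\ge1$ is optimal, confirm the remark on H\"older classes, and find infinitely many complex Banach manifolds that are quotients of the asymptotic Teichm\"uller space. One case remains open: we do not know whether every non-closed subspace inducing an affine foliated structure comes from a coarse ideal. Theorem \ref{closed} describes only its closure.

\section{Preliminaries and background results}\label{2}

We work on the upper half-plane $\HH$, with hyperbolic distance $d$, area $dm=y^{-2}dxdy$ and disks $\Delta(z,r)$. The lower half-plane is $\HH^*$, and $dA$ is the Euclidean area. We refer to \cite{Le,AIM} for the standard facts. Constants in $\lesssim$ and $\asymp$ may depend on fixed exponents, fixed maps, and bounds for the dilatations involved.

Let $\QC$ be the group of quasiconformal self-homeomorphisms of $\HH$, let $\QS$ be the group of their boundary values, and let $\Mob={\rm PSL}(2,\R)$. Then $T=\Mob\backslash\QS$. Let $\Bel$ be the open unit ball of $L^\infty(\HH)$. For $\mu\in\Bel$, the maps $f^\mu\in\QC$ and $f_\mu:\C\to\C$ have dilatation $\mu$ on $\HH$ and fix $0,1,\infty$, and $f_\mu$ is conformal on $\HH^*$. We put $\pi(\mu)=[f^\mu]\in T$. The dilatation $\mu*\nu$ of $f^\mu\circ f^\nu$ satisfies
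\begin{equation}\label{star}
|\mu*\nu-\nu|\asymp|\mu|\circ f^\nu .
\end{equation}

For $\varphi$ holomorphic on $\HH^*$, put $N\varphi(z)=y^2|\varphi(\bar z)|$ for $z\in\HH$. The space $B$ consists of those $\varphi$ with $\|\varphi\|=\sup N\varphi<\infty$. The Schwarzian derivative $\Phi(\mu)=S_{f_\mu|\HH^*}$ induces the Bers embedding $\beta$, with $\beta\circ\pi=\Phi$, and $\beta(T)$ is a bounded domain in $B$. The Ahlfors--Weill theorem says that
\begin{equation}\label{AW}
\Phi\bigl(-2y^2\varphi(\bar z)\bigr)=\varphi\qquad(\|\varphi\|<1/2).
\end{equation}
For $f\in\QS$, the right translation $R_f:\beta[g]\mapsto\beta[g\circ f^{-1}]$ is a biholomorphic automorphism of $\beta(T)$. We have $R_{f\circ g}=R_fR_g$, and $R_f$ is a linear isometry if $f\in\Mob$.

\begin{definition}
A linear subspace $V\subset B$ \emph{induces an affine foliated structure} if $R_f\varphi_1-R_f\varphi_2\in V$ whenever $f\in\QS$, $\varphi_1,\varphi_2\in\beta(T)$ and $\varphi_1-\varphi_2\in V$.
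\end{definition}

Equivalently, $G_V=\{g\in\QS\mid\beta[g]\in V\}$ is a group and the \emph{quotient Bers embedding} $G_V\backslash\QS\to B/V$ is well-defined and injective. It is then a homeomorphism onto an open subset, because $\beta(T)\to B/V$ is continuous and open.

The barycentric extension of Douady and Earle \cite{DE} is a conformally natural diffeomorphism of $\HH$, bi-Lipschitz for $d$. Its dilatation and its bi-Lipschitz constant are bounded in terms of the dilatation of any extension. It depends continuously on the boundary map, in the topology of locally uniform convergence of all derivatives. We call $\nu$ \emph{barycentric} if $f^\nu$ is such an extension.

Every $K$-quasiconformal $h\in\QC$ satisfies $d(h(z),h(w))\le Kd(z,w)+C(K)$. Every $K$-quasiconformal $f:\C\to\C$ is quasisymmetric, with distortion function $C(K)\max(t^K,t^{1/K})$. Put $\ell_f(I)=\operatorname{diam}f(I)$ for an interval $I\subset\R$. If $F$ is $K$-quasiconformal and $I\subset9J$, then
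\begin{equation}\label{holder}
\Bigl(\frac{\ell_f(I)}{\ell_f(J)}\Bigr)^{K}\lesssim\frac{\ell_{F\circ f}(I)}{\ell_{F\circ f}(J)}\lesssim\Bigl(\frac{\ell_f(I)}{\ell_f(J)}\Bigr)^{1/K}.
\end{equation}

For a dyadic interval $I$, let $Q_I=\{x+iy\mid x\in I,\ |I|<y\le2|I|\}$, with center $z_I$. We write $I'\prec I$ if $I'\subset3I$ and $|I'|\le|I|$. Let $J(I,I')$ be the smallest dyadic $J\supset I$ with $I'\prec J$. By quasisymmetry, $f(Q_I)$ has diameter $\asymp\ell_f(I)$ and contains a disk of comparable radius about $f(z_I)$. Moreover, for $z\in Q_I$, $w\in Q_{I'}$ and $J=J(I,I')$,
\[
|f(z)-f(\bar z)|\asymp\operatorname{dist}(f(z),f(\R))\asymp\ell_f(I),\qquad |f(w)-f(\bar z)|\asymp\ell_f(J),
\]
and the same holds with $z,w$ replaced by $\bar z,\bar w$. Thus the squared cross ratio
\begin{equation}\label{kernel}
\kappa_f(z,w):=\left|\frac{(f(z)-f(\bar z))(f(w)-f(\bar w))}{(f(w)-f(\bar z))(f(z)-f(\bar w))}\right|^2
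\asymp\frac{\ell_f(I)^2\ell_f(I')^2}{\ell_f(J)^4}.
\end{equation}
It is symmetric in $z$ and $w$. We have $\kappa_{\id}\asymp e^{-2d}$, and $\kappa_{F\circ f}\lesssim\kappa_f^{1/K}$ by \eqref{holder}. If $\nu$ is barycentric, the Koebe theorem and the bi-Lipschitz property give
\begin{equation}\label{koebe}
y|f_\nu'(\bar z)|\asymp|f_\nu(z)-f_\nu(\bar z)|\asymp y|\partial f_\nu(z)|.
\end{equation}
The first comparison holds for every $\nu$.

For $u\in L^\infty(\HH)$, let $u^\sharp(z)$ and $u_I$ be the essential suprema of $|u|$ over $\Delta(z,1)$ and $Q_I$. We identify a family $(u_I)$ with the step function $\sum u_I1_{Q_I}$. For $a>1$, put
\[
P_au(z)=\int_\HH e^{-ad(z,w)}|u(w)|\,dm(w).
\]
Since $m(\Delta(z,r))\lesssim e^r$, this is bounded. Splitting the integral according to the nearest point on the geodesic from $z$ to $i$ gives
\begin{equation}\label{conv}
P_a\bigl(e^{-c\,d(\cdot,i)}\bigr)\lesssim e^{-c\,d(\cdot,i)}\qquad(0\le c<a).
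\end{equation}

For a Fuchsian group $\Gamma$, let $\Bel(\Gamma)$ and $B(\Gamma)$ be the sets of $\Gamma$-invariant elements of $\Bel$ and $B$. Put $T(\Gamma)=\pi(\Bel(\Gamma))$. Its Bers image is open in $B(\Gamma)$.

\section{General principle}\label{3}

In this section, we compare differences of Beltrami coefficients with differences of Schwarzian derivatives, in both directions. For small $\varphi$, the following theorem is contained in the local sections of Ahlfors \cite{Ah} and Earle and Nag \cite{EN}. We remove the smallness by gluing their formula to the barycentric extension. The compactness argument is modeled on \cite{EMS}.

\begin{theorem}\label{global}
Let $\nu,\nu'\in\Bel$ have norms at most $k<1$, let $\nu$ be barycentric, and put $\varphi=\Phi(\nu')-\Phi(\nu)$. Then there is $\mu\in\Bel$ with $\pi(\mu)=\pi(\nu')$ such that
\[
|\mu-\nu|\le C(k)\,(N\varphi)^\sharp\quad\text{a.e.\ on }\HH.
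\]
If $\nu,\nu'\in\Bel(\Gamma)$ for a Fuchsian group $\Gamma$, then $\mu$ can be taken in $\Bel(\Gamma)$.
\end{theorem}

\begin{proof}
After enlarging $k$, we may assume that $\nu'$ is barycentric as well. Put $F=f_{\nu'}\circ f_\nu^{-1}$. For $\zeta\in f_\nu(\HH^*)$, let $M_\zeta$ be the M\"obius transformation with the same $2$-jet as $F$ at $\zeta$. For $z\in\HH$, define
\[
W(z)=M_{f_\nu(\bar z)}(f_\nu(z)),\qquad g_0=f_{\nu'}^{-1}\circ W.
\]
The map $g_0$ does not depend on the normalizations of $f_\nu$ and $f_{\nu'}$. Hence, pulling back $\nu$ and $\nu'$ by $\gamma\in\Mob$ replaces $g_0$ with $\gamma^{-1}\circ g_0\circ\gamma$.

We have $\partial_\zeta M_\zeta(w)=\frac12S_F(\zeta)(w-\zeta)^2M_\zeta'(w)$, as one checks when $M_\zeta=\id$. Also, $S_F(f_\nu(\bar z))f_\nu'(\bar z)^2=\varphi(\bar z)$. Therefore, wherever $W$ is finite, its complex dilatation is
\begin{equation}\label{muW}
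\mu_W(z)=\nu(z)+\frac{(f_\nu(z)-f_\nu(\bar z))^2}{2f_\nu'(\bar z)\,\partial f_\nu(z)}\,\varphi(\bar z).
\end{equation}
By \eqref{koebe}, $|\mu_W-\nu|\lesssim N\varphi$.

\smallskip\noindent
{\it Claim.} For every $\delta>0$, there is $\eps=\eps(k,\delta)>0$ with the following property. If $(N\varphi)^\sharp(z_0)\le\eps$, then on $\Delta(z_0,2)$ we have $g_0(z)=\exp_z\xi(z)$ for a vector field $\xi$ with $|\xi|+|\nabla\xi|\le\delta$ in the hyperbolic metric.
\smallskip

Otherwise, there are counterexamples $(\nu_n,\nu_n')$ with $z_0=i$ and $(N\varphi_n)^\sharp(i)\to0$. Pass to a subsequence along which the boundary maps converge uniformly on the circle. The barycentric extensions then converge with all derivatives. So do $f_{\nu_n}$ and $f_{\nu'_n}$ on $\HH\cup\HH^*$, because $f_{\nu_n}\circ(f^{\nu_n})^{-1}$ and its analogue are conformal. The limits correspond to two barycentric coefficients whose Bers images agree on a disk. Hence, the two limits coincide. Thus the maps $F$ tend to the identity, and the maps $g_0$ tend to the identity locally in $C^1$. This contradiction proves the claim.

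Let $U=\{(N\varphi)^\sharp\le\eps\}$ and $\theta=\max(0,1-d(\cdot,U))$, with $\theta=0$ if $U$ is empty. Extend $\theta\xi$ by zero and put $g(z)=\exp_z(\theta(z)\xi(z))$. The Lipschitz vector field $\theta\xi$ and its covariant derivative are $O(\delta)$. For a small absolute constant $\delta$, the map $g$ distorts distances at most $1$ by a factor at most $2$, and it moves points by at most $\delta$. It is therefore injective and proper, and hence a bi-Lipschitz self-homeomorphism of $\HH$ with boundary values $\id$.

Let $\mu$ be the dilatation of $f_{\nu'}\circ g$. Then $\mu\in\Bel$ and $\pi(\mu)=\pi(\nu')$. On $U$, we have $f_{\nu'}\circ g=W$, so $\mu=\mu_W$ almost everywhere on $U$. Outside $U$, we have $|\mu-\nu|\le2\le2(N\varphi)^\sharp/\eps$. Finally, if $\nu,\nu'\in\Bel(\Gamma)$, then $U$, $\theta$ and $\xi$ are $\Gamma$-invariant, and $g$ commutes with $\Gamma$.
\end{proof}

For the opposite direction, we need an $L^1$ counterpart of the estimate of Astala and Zinsmeister \cite{AZ}. It comes from the classical Neumann series.

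\begin{lemma}\label{second}
Let $G:\C\to\C$ be quasiconformal with $\|\mu_G\|_\infty\le k$ and conformal near $\zeta$. Then
\[
\left|S_G(\zeta)+\frac6\pi\int_\C\frac{\mu_G(w)}{(w-\zeta)^4}\,dA\right|\le\frac{6}{\pi(1-k)}\int_\C\frac{|\mu_G(w)|^2}{|w-\zeta|^4}\,dA.
\]
\end{lemma}

\begin{proof}
In the coordinate $t=1/(w-\zeta)$, the dilatation $\tilde\mu=\mu_G\,t^2/\bar t^{\,2}$ has compact support. Let $t+b_1/t+\cdots$ be the principal solution, and let $\omega$ be its $\bar\partial$-derivative. Then $S_G(\zeta)=-6b_1=-\frac6\pi\int\omega\,dA$. We have $\omega=\tilde\mu+\tilde\mu\,\mathcal S\omega$, where the Beurling transform $\mathcal S$ is an isometry of $L^2$. Hence, $\|\omega\|_2\le\|\tilde\mu\|_2/(1-k)$ and $|\int(\omega-\tilde\mu)\,dA|\le\|\tilde\mu\|_2^2/(1-k)$. Returning to the variable $w$ gives the assertion.
\end{proof}

Let $f:\C\to\C$ be quasiconformal. A \emph{deformation} of $f$ is a quasiconformal map $G:\C\to\C$ that is conformal on $f(\HH^*)$. We put
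\[
s_{f,G}(z)=S_G(f(\bar z))\,(f(z)-f(\bar z))^2\qquad(z\in\HH).
\]
If $F$ is a deformation of $f$ and $G$ is a deformation of $F\circ f$, the chain rule and the Koebe theorem give
\begin{equation}\label{chain}
|s_{f,G\circ F}-s_{f,F}|\asymp|s_{F\circ f,G}|.
\end{equation}
Similarly, $|s_{f,G}|\asymp N(\Phi(\mu)-\Phi(\nu))$ when $f=f_\nu$ and $G=f_\mu\circ f_\nu^{-1}$.

\begin{proposition}\label{upper}
\begin{enumerate}
\item If a deformation $G$ of $f$ satisfies $|\mu_G|\le k_I$ on $f(Q_I)$ for all $I$, then $|s_{f,G}(z)|\lesssim\sum_I\kappa_f(z,z_I)k_I$.
\item Given $z\in\HH$ and $0\le k_I\le1/4$, there is such a deformation with $|s_{f,G}(z)|\gtrsim\sum_I\kappa_f(z,z_I)k_I$.
\item If $\nu$ is barycentric and $\kappa=\kappa_{f_\nu}$, then $\int_\HH\kappa(z,w)\,dm(w)\lesssim1$ and
\[
N(\Phi(\mu)-\Phi(\nu))(z)\lesssim\int_\HH\kappa(z,w)\,|\mu-\nu|(w)\,dm(w).
\]
\end{enumerate}
\end{proposition}

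\begin{proof}
Put $\zeta=f(\bar z)$. By \eqref{kernel},
\[
|f(z)-\zeta|^2\int_{f(Q_I)}|w-\zeta|^{-4}dA\asymp\kappa_f(z,z_I).
\]
Lemma \ref{second} gives $|S_G(\zeta)|\lesssim\int|\mu_G||w-\zeta|^{-4}dA$, and (1) follows. For (2), take $\mu_G(w)=k_I(w-\zeta)^4/|w-\zeta|^4$ on $f(Q_I)$. The error term in Lemma \ref{second} is then at most one third of the main term. For (3), change variables by $f_\nu$ using \eqref{koebe}, and note that $\int_{f(\HH)}|w-\zeta|^{-4}dA\le\pi\operatorname{dist}(\zeta,f(\R))^{-2}$.
\end{proof}

\section{The $p$-integrable Teichm\"uller space}\label{4}

In this section, $\Gamma$ is an arbitrary Fuchsian group and $1\le p<\infty$. We set
\begin{align*}
\Ael^p(\Gamma)&=\{\mu\in\Bel(\Gamma)\mid|\mu|\in L^p(\HH/\Gamma,dm)\},\\
A^p(\Gamma)&=\{\varphi\in B(\Gamma)\mid N\varphi\in L^p(\HH/\Gamma,dm)\}.
\end{align*}
For $\nu\in\Bel(\Gamma)$, let $\Gamma_\nu=f^\nu\Gamma(f^\nu)^{-1}$.

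\begin{theorem}\label{Lp}
For every Fuchsian group $\Gamma$, every $p\ge1$ and every $\nu\in\Bel(\Gamma)$,
\[
\{\Phi(\mu*\nu)\mid\mu\in\Ael^p(\Gamma_\nu)\}=\beta(T(\Gamma))\cap\{A^p(\Gamma)+\Phi(\nu)\}.
\]
\end{theorem}

\begin{proof}
Both sides depend only on $\pi(\nu)$, so we may assume that $\nu$ is barycentric. Then $f^\nu$ is bi-Lipschitz. By \eqref{star}, $\mu\in\Bel(\Gamma_\nu)$ belongs to $\Ael^p(\Gamma_\nu)$ if and only if $|\mu*\nu-\nu|\in L^p(\HH/\Gamma)$.

Let $\kappa\ge0$ be a symmetric kernel, invariant under the diagonal action of $\Gamma$, with $\int_\HH\kappa(z,w)dm(w)\le C$. For a $\Gamma$-invariant $u\ge0$, unfolding gives
\begin{equation}\label{unfold}
\int_{\HH/\Gamma}\int_\HH\kappa(z,w)u(w)\,dm(w)\,dm(z)\le C\int_{\HH/\Gamma}u\,dm.
\end{equation}

For the inclusion $\subset$, take $\kappa=\kappa_{f_\nu}$. It is $\Gamma$-invariant because $f_\nu$ conjugates $\Gamma$ to a M\"obius group. Proposition \ref{upper} (3) and the H\"older inequality bound $N(\Phi(\mu*\nu)-\Phi(\nu))^p$ by a multiple of $\int\kappa\,|\mu*\nu-\nu|^pdm$. Now apply \eqref{unfold}.

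For the inclusion $\supset$, let $\nu'\in\Bel(\Gamma)$ and suppose that $\varphi=\Phi(\nu')-\Phi(\nu)\in A^p(\Gamma)$. Subharmonicity gives
\[
(N\varphi)^\sharp(z)^p\lesssim\int_{\Delta(z,2)}(N\varphi)^pdm.
\]
By \eqref{unfold} for the indicator of $\{d(z,w)<2\}$, we have $(N\varphi)^\sharp\in L^p(\HH/\Gamma)$. Write the coefficient given by Theorem \ref{global} as $\mu*\nu$. Then $\mu\in\Ael^p(\Gamma_\nu)$ and $\Phi(\mu*\nu)=\Phi(\nu')$.
\end{proof}

\begin{corollary}
Identify $\pi(\nu)$ with $\pi(\mu*\nu)$ for all $\mu\in\Ael^p(\Gamma_\nu)$. This is an equivalence relation on $T(\Gamma)$, and $\beta$ induces a homeomorphism of the quotient onto an open subset of $B(\Gamma)/A^p(\Gamma)$.
\end{corollary}

\section{The Teichm\"uller spaces defined by coarse ideals}\label{5}

In this section, we formulate the classification for subspaces given by size conditions, and we prove that our conditions are sufficient.

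\begin{definition}
A \emph{coarse ideal} is a linear subspace $X\subset L^\infty(\HH)$ such that $v\in X$ whenever $|v|\le u^\sharp$ for some $u\in X$. We put $B_X=\{\varphi\in B\mid N\varphi\in X\}$, and we let $\QS_X$ be the set of boundary values of all $g\in\QC$ with $\mu_g\in X$. We call $X$ \emph{admissible} if every $u\in X$ satisfies
\begin{enumerate}
\item[(i)] $u\circ h\in X$ for all $h\in\QC$;
\item[(ii)] $P_au\in X$ for all $a>1$.
\end{enumerate}
\end{definition}

Iterating $\sharp$, we see that a coarse ideal is stable under suprema over disks of any fixed radius. In particular, $u\in X$ if and only if $(u_I)\in X$.

\begin{theorem}\label{main}
For a coarse ideal $X$, the following conditions are equivalent:
\begin{enumerate}
\item $\{\beta[g\circ f]\mid g\in\QS_X\}=\beta(T)\cap\{B_X+\beta[f]\}$ for every $f\in\QS$;
\item $\beta[g\circ f]-\beta[f]\in B_X$ for all $g\in\QS_X$ and $f\in\QS$;
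\item $X$ is admissible.
\end{enumerate}
Distinct admissible ideals $X$ have distinct spaces $B_X$.
\end{theorem}

The exponent $1$ in (ii) reflects the fact that the dimension of a quasicircle is less than $2$ but can be arbitrarily close to $2$. The next lemma expresses the first half of this fact.

\begin{lemma}\label{reparam}
For every quasiconformal $f:\C\to\C$, there are $a>1$ and $h\in\QC$ such that $\kappa_f(z,w)\lesssim e^{-ad(h(z),h(w))}$.
\end{lemma}

\begin{proof}
By quasisymmetry, the closed set $\Sigma=f(\R)$ is porous. Hence, its Assouad dimension is less than $2$ \cite{Lu}. Fix $q<2$ greater than this dimension. By the theorem of Vol'berg and Konyagin \cite{VK}, extended to complete spaces in \cite{LS}, there is a measure $\sigma$ on $\Sigma$ such that Euclidean disks centered on $\Sigma$ satisfy
\[
0<\sigma(D(\zeta,r'))\le C(r'/r)^q\,\sigma(D(\zeta,r))<\infty\qquad(0<r\le r').
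\]
For each interval $I$, the arc $f(I)$ lies between the traces on $\Sigma$ of two concentric disks of radii $\asymp\ell_f(I)$. Thus the pull-back of $\sigma$ to $\R$ is doubling, and its primitive is quasisymmetric. Extend this primitive to a quasiconformal map $h$ of $\C$ commuting with complex conjugation. Then $(\ell_f(I)/\ell_f(J))^q\lesssim\ell_h(I)/\ell_h(J)$ for $I\prec J$. By \eqref{kernel},
\[
\kappa_f(z,w)\lesssim\kappa_h(z,w)^{1/q}\asymp e^{-(2/q)d(h(z),h(w))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$ in Theorem \ref{main}]
By (i), $\QS_X$ is stable under composition with $\Mob$ on both sides. So we may assume that $f=f^\nu$ with $\nu$ barycentric.

For the inclusion $\subset$, let $\mu\in\Bel\cap X$. The step function $u$ of $|\mu*\nu-\nu|$ is in $X$ by \eqref{star} and (i). Take $a$ and $h$ from Lemma \ref{reparam} for $f_\nu$. The sets $h(Q_I)$ have bounded hyperbolic diameter and hyperbolic area $\asymp1$. Hence, Proposition \ref{upper} (1) gives
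\[
N(\Phi(\mu*\nu)-\Phi(\nu))\lesssim\bigl(P_a(u\circ h^{-1})\bigr)\circ h\in X.
\]

For the inclusion $\supset$, let $\Phi(\nu')-\Phi(\nu)\in B_X$. By Theorem \ref{global}, $\pi(\nu')$ has a representative $\mu*\nu$ with $\mu*\nu-\nu\in X$. Then $\mu\in X$ by \eqref{star} and (i). This proves (1), and (1) clearly implies (2).
\end{proof}

The proof of Theorem \ref{main} is completed in the next section. We record a consequence of the theorem here.

\begin{corollary}\label{criterion}
Let $X$ be a coarse ideal with $P_2X\subset X$. Then $\QS_X=G_{B_X}$, and $B_X$ induces an affine foliated structure if and only if $X$ is admissible. In that case, the quotient Bers embedding $\QS_X\backslash\QS\to B/B_X$ is a homeomorphism onto an open subset.
\end{corollary}

\begin{proof}
The equality follows from Proposition \ref{upper} (3) and Theorem \ref{global} with $\nu=0$. Given this equality, condition (1) of Theorem \ref{main} says precisely that $B_X$ induces an affine foliated structure.
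\end{proof}

\section{Necessity of the conditions}\label{6}

In this section, we assume condition (2) of Theorem \ref{main}. Since $X$ has no topology, we must dominate $u\circ h$ and $P_au$ by finitely many Schwarzian derivatives. The difficulty is to avoid cancellation at all points simultaneously.

Fix a quasiconformal map $f_0:\C\to\C$, and write $s_F=s_{f_0,F}$ and $\ell_0=\ell_{f_0}$. A deformation $F$ of $f_0$ is \emph{subordinate} to $u$ if $|\mu_F|\circ f_0\lesssim u$. A family of dyadic intervals is \emph{$\varrho$-separated} if the points $z_I$ have mutual distances at least $\varrho$. Every family is a finite union of $\varrho$-separated ones, and we construct one deformation for each of them.

It suffices to treat finite separated families, with uniform constants. Indeed, along an exhaustion the normalized deformations have a convergent subsequence. The functions $s_F$ then converge pointwise, and the bound for the dilatation on each $f_0(Q_I)$ persists in the limit.

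We build $F$ in steps, one for each interval, starting from the identity. At each step, $F$ denotes the map obtained so far and $f=F\circ f_0$, and we replace $F$ with $G\circ F$ for a deformation $G$ of $f$. Given $z$ and bounds $k_I\le1/4$, we can always achieve
\begin{equation}\label{gain}
|s_{G\circ F}(z)|\gtrsim\sum_I\kappa_f(z,z_I)k_I,\qquad|\mu_G|\le k_I\ \text{ on }f(Q_I).
\end{equation}
By \eqref{chain}, either the identity or the map in Proposition \ref{upper} (2) does this. Below, we first fix a small $\eps$ and then let $\varrho$ be large. The symbol $o(1)$ denotes a quantity that tends to $0$ uniformly as $\varrho\to\infty$.

\begin{lemma}\label{local}
For every bounded step function $(u_I)\ge0$, there are finitely many deformations $F_j$ of $f_0$, subordinate to it, such that $u_I\lesssim\max_j|s_{F_j}(z_I)|$ for all $I$.
\end{lemma}

\begin{proof}
Assume that $u_I\le1$, and order the intervals by decreasing $u_I$. At step $I$, use \eqref{gain} with $z=z_I$, $k_I=\eps u_I$, and all other bounds zero. This gives $|s_F(z_I)|\gtrsim\eps u_I$. Take $a$ and $h$ from Lemma \ref{reparam} for $f_0$. For small $\eps$, all the maps $F$ are $K$-quasiconformal with $a/K>1$. By Proposition \ref{upper} (1), the later steps change $s_F(z_I)$ by at most
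\[
C\eps u_I\sum_{d(z_I,z_{I'})\ge\varrho}e^{-(a/K)d(h(z_I),h(z_{I'}))}=o(1)\,\eps u_I.\qedhere
\]
\end{proof}

We can now prove (i). Let $u\in X$ and $h\in\QC$, and take $f_0=f_\nu$ for $\nu=\mu_h$. Let $\tilde u$ be the step function of $u\circ h$. Since $h$ is a quasi-isometry, $\tilde u\circ h^{-1}\in X$. If $F$ is subordinate to $\tilde u$, then $F\circ f_0$ has on $\HH$ the dilatation of $g\circ h$, where $g\in\QC$ and $|\mu_g|\circ h=|\mu_F|\circ f_0$. Thus $\mu_g\in X$, and condition (2) gives $s_F\in X$. By Lemma \ref{local}, $\tilde u\in X$, and hence $u\circ h\in X$.

For $h=\id$, this argument shows that $X$ is the smallest coarse ideal containing $N\varphi$ for all $\varphi\in B_X$. This proves the last assertion of Theorem \ref{main}.

An arbitrary $f_0$ can be written as $f\circ h$, where $f$ is conformal on $\HH^*$ and $h$ commutes with complex conjugation and preserves $\HH$. Then $s_{f_0,F}=s_{f,F}\circ h$. Therefore, (2) and (i) imply that for every $f_0$,
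\begin{equation}\label{hyp}
s_F\in X\quad\text{whenever $F$ is subordinate to an element of $X$.}
\end{equation}

We turn to (ii). By monotonicity, it suffices to treat $1<a\le11/10$. Fix $1<b<a$ and $u\in X$. With $I,I',J$ dyadic, define
\[
v_I=\sum_{I'\prec I}u_{I'}\Bigl(\frac{|I'|}{|I|}\Bigr)^a,\qquad
\hat v_I=\max_{J\supset I}v_J\Bigl(\frac{|I|}{|J|}\Bigr)^b.
\]
The function $v$ is bounded, so the maximum exists, and we may assume that $v\le1$. Grouping the squares $Q_{I'}$ according to $J(I,I')$, we obtain on $Q_I$ that
\[
P_au\lesssim\sum_{J\supset I}v_J(|I|/|J|)^a\lesssim\hat v_I.
\]
Thus it suffices to prove that $\hat v\in X$. We call $I$ \emph{principal} if $\hat v_I=v_I>0$. If $\hat v_I>0$ is attained at $L\supset I$, then $L$ is principal.

For $1<\alpha<2$, the Koch curve with four similarities of ratio $2^{-\alpha}$ yields an embedding $f_0:\R\to\C$ with $|f_0(x)-f_0(x')|^2\asymp|x-x'|^\alpha$ (see \cite{As}). Being quasisymmetric, it extends to a quasiconformal map of $\C$ \cite{Tu}. If $F$ is $K$-quasiconformal, then for $f=F\circ f_0$ and $I\subset9J$, \eqref{holder} becomes
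\begin{equation}\label{snow}
\Bigl(\frac{|I|}{|J|}\Bigr)^{\alpha_+}\lesssim\frac{\ell_f(I)^2}{\ell_f(J)^2}\lesssim\Bigl(\frac{|I|}{|J|}\Bigr)^{\alpha_-},
\qquad\alpha_\pm=\alpha K^{\pm1}.
\end{equation}

\begin{lemma}\label{up}
The step function equal to $v_I$ for principal $I$ and to $0$ otherwise belongs to $X$.
\end{lemma}

\begin{proof}
Choose $\alpha$ and $K>1$ with $(a+b)/2<\alpha_-<\alpha_+<a$. Order a finite $\varrho$-separated family of principal intervals by increasing length. At step $I$, use \eqref{gain} with $z=z_I$ and
\[
k_{I'}=\eps u_{I'}\Bigl(\frac{|I'|}{|I|}\Bigr)^a\frac{\ell_f(I)^2}{\ell_f(I')^2}\quad(I'\prec I),
\]
the other bounds being zero. This gives $|s_F(z_I)|\gtrsim\eps v_I$. As long as $F$ is $K$-quasiconformal, we have $k_{I'}\lesssim\eps u_{I'}(|I'|/|I|)^{a-\alpha_+}$. The sum of these bounds over all steps is $\lesssim\eps u_{I'}$. By induction, if $\eps$ is small, $F$ remains $K$-quasiconformal and subordinate to $(u_{I'})$.

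Consider a later step $L$, so that $|L|\ge|I|$. By Proposition \ref{upper} (1), it changes $s_F(z_I)$ by at most a constant multiple of
\[
\eps\sum_{I'\prec L}u_{I'}\Bigl(\frac{|I'|}{|J|}\Bigr)^a\theta,\qquad
\theta=\Bigl(\frac{|J|}{|L|}\Bigr)^a\frac{\ell_f(I)^2\ell_f(L)^2}{\ell_f(J)^4},\quad J=J(I,I').
\]
By \eqref{snow}, $\theta\lesssim(|I|/|J|)^{\alpha_-}(|J|/|L|)^{a-\alpha_+}$ if $|J|\le|L|$, and $\theta\lesssim(|I|/|J|)^{2\alpha_--a}$ otherwise. Put $M=\max(|J|,|L|)$ and $\eta=\min(a-\alpha_+,2\alpha_--a-b)>0$. In both cases,
\[
\theta\lesssim(|I|/|J|)^b(|I|/M)^\eta.
\]

For a fixed length $|L|$, each $I'$ occurs for at most three intervals $L$. Since $I$ is principal, $v_J(|I|/|J|)^b\le v_I$. Hence, the total change is $\lesssim\eps v_I\sum(|I|/M)^\eta$, where the sum is over the pairs of dyadic lengths $|J|,|L|\ge|I|$ that occur. These satisfy $e^\varrho\le e^{d(z_I,z_L)}\lesssim(M/|I|)^2$, so the sum is $o(1)$. Thus the final map satisfies $|s_F(z_I)|\gtrsim\eps v_I$, and \eqref{hyp} completes the proof.
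\end{proof}

\begin{lemma}\label{down}
The step function $\hat v$ belongs to $X$.
\end{lemma}

\begin{proof}
Now choose $\alpha$ and $K>1$ with $1<\alpha_-<\alpha_+<b$. Order a finite $\varrho$-separated family of principal intervals by decreasing length. At step $L$, take a disk $D(p,r)\subset f(Q_L)$ with $p=f(z_L)$ and $r\asymp\ell_f(L)$, and put
\[
G_L(\zeta)=\begin{cases}\zeta+t\,r^4(\zeta-p)^{-3},&|\zeta-p|\ge r,\\
\zeta+t\,r^{-2}(\bar\zeta-\bar p)^3,&|\zeta-p|\le r.\end{cases}
\]
Here $t\in\{0,\eps v_L\}$ will be chosen below. The dilatation of $G_L$ is at most $3t$ and is supported in $D(p,r)$. Outside this disk, $|S_{G_L}(\zeta)|\asymp tr^4|\zeta-p|^{-6}$. For small $\eps$, the map $F$ is always $K$-quasiconformal. It is subordinate to the function in Lemma \ref{up}. By \eqref{hyp}, it suffices to show that the final map satisfies
\begin{equation}\label{goal}
|s_F(z)|\gtrsim\eps\hat v_I\quad\text{if $z\in Q_I$ and $\hat v_I$ is attained at a member $L$ of the family.}
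\end{equation}

Fix $L$, and rescale so that $|L|=\ell_0(L)=1$. Let $\hat v_I$ be attained at $L$, let $J\supset I$, and let $J^+$ be the parent of $J$. If $I'\prec L'\prec J$, then $I'\prec J^+$. Hence, for each dyadic length $l\le|J|$,
\begin{equation}\label{sum}
\sum_{L'\prec J,\ |L'|=l}v_{L'}\lesssim v_{J^+}(|J|/l)^a\lesssim v_L|J|^b(|J|/l)^a.
\end{equation}
This applies in particular to $I=L$.

\smallskip\noindent
{\it The earlier steps.}
Let $F$ be the map just before step $L$, scaled so that $\ell_f(L)=1$. Take a disk $D_L$ of radius $\asymp1$ containing $f_0(Q_L)$ and $f_0(\bar z)$ for all $z\in Q_I$ and $I\subset L$. For an earlier $L'$, we have $|L'|\ge1$, and so $J=J(L,L')$ satisfies $|J|\gtrsim e^{\varrho/2}$. Hence, $F$ is conformal on $2D_L$ for large $\varrho$, and $|F'|\asymp1$ on $D_L$.

Since $\bar\partial F$ has compact support, $F$ is an affine map plus the Cauchy transform of $\bar\partial F$. By the Cauchy--Schwarz inequality,
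\[
\int_{f_0(Q_{L'})}|\bar\partial F|\,dA\lesssim\eps v_{L'}\ell_0(L')\ell_f(L').
\]
Thus, for $j=2,3,4$, we have on $D_L$ that
\[
|F^{(j)}|\lesssim\eps\sum_{L'}v_{L'}\frac{\ell_0(L')\ell_f(L')}{\ell_0(J)^{j+1}}
\lesssim\eps\sum_{L'}v_{L'}\frac{|L'|}{|J|}\,|J|^{(a-j)/2},
\]
where we used \eqref{snow} with $1<\alpha_-<\alpha_+<a$. Fix $J$ and $l=|L'|\in[1,|J|]$. By $v\le1$ and \eqref{sum}, the corresponding sum of $v_{L'}|L'|/|J|$ is
\[
\lesssim\min(1,v_L|J|^{2a-1})\le(v_L|J|^{2a-1})^{(j-1)/3}.
\]
There are $1+\log_2|J|$ values of $l$. For $a\le11/10$, the exponent $(2a-1)(j-1)/3+(a-j)/2$ is negative. Summing over $J$ gives $|F^{(j)}|=o(1)\,\eps v_L^{(j-1)/3}$. It follows that
\[
|S_F'|=\left|\frac{F^{(4)}}{F'}-\frac{4F''F'''}{(F')^2}+\frac{3(F'')^3}{(F')^3}\right|=o(1)\,\eps v_L\quad\text{on }D_L.
\]

\smallskip\noindent
{\it Step $L$.}
For $t=\eps v_L$, we have $|S_{G_L\circ F}-S_F|\ge c\eps v_L$ on $D_L\cap f_0(\HH^*)$, with $c>0$ independent of $\varrho$. Choose $t=0$ if $|S_F|\ge c\eps v_L/2$ at the center of $D_L$, and choose $t=\eps v_L$ otherwise. Since $S_F$ is nearly constant on $D_L$, in either case
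\begin{equation}\label{after}
|S_{G_L\circ F}|\ge c\eps v_L/3\quad\text{on }D_L\cap f_0(\HH^*).
\end{equation}

\smallskip\noindent
{\it The later steps.}
Let $z\in Q_I$ be as in \eqref{goal}, and put $\zeta=f_0(\bar z)$. Consider a later step $L'$, with $l=|L'|\le1$ and $J=J(I,L')$. Let $I^*\supset I$ be dyadic of length $\max(|I|,l)$. Just before this step, $F$ is conformal on $f_0(\{y<l\})$, which contains a disk about $\zeta$ of radius $\asymp\ell_0(I^*)$. Hence, $|F'(\zeta)|\asymp\ell_f(I^*)/\ell_0(I^*)$. This step changes $S_F(\zeta)$ by
\[
\lesssim\eps v_{L'}\frac{\ell_f(L')^4}{\ell_f(J)^6}\frac{\ell_f(I^*)^2}{\ell_0(I^*)^2}
\lesssim\eps v_{L'}\Bigl(\frac l{|J|}\Bigr)^2\frac{|I^*|^{1-\alpha}}{|J|}
\le\eps v_{L'}\Bigl(\frac l{|J|}\Bigr)^{3-\alpha}|J|^{-\alpha}.
\]
By \eqref{sum}, the total change is
\[
\lesssim\eps v_L\sum_{l\le\min(1,|J|)}|J|^{b-\alpha}(l/|J|)^{3-\alpha-a},
\]
where the sum is over the pairs of dyadic lengths $(l,|J|)$ that occur. The series over all such pairs converges, because $0<b-\alpha<3-\alpha-a$. The pairs that occur satisfy $\max(1,|J|)^2/l\gtrsim e^\varrho$. So the change is $o(1)\,\eps v_L$.

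By \eqref{after}, the final map satisfies
\[
|s_F(z)|\gtrsim\eps v_L|I|^\alpha\ge\eps v_L|I|^b=\eps\hat v_I.
\]
This proves \eqref{goal}.
\end{proof}

We have shown (ii), and the proof of Theorem \ref{main} is complete.

\section{Closed subspaces}\label{7}

In this section, we consider closed subspaces $V$, for which the quotient of $T$ is a complex Banach manifold. No size condition is assumed.

\begin{theorem}\label{closed}
A closed linear subspace $V\subset B$ induces an affine foliated structure if and only if $V=B_X$ for a closed coarse ideal $X$ that is invariant under composition with $\QC$. Such an $X$ is unique.
\end{theorem}

A closed coarse ideal always satisfies (ii), because the part of $P_au$ coming from $\{d(z,w)>r\}$ tends to $0$ uniformly as $r\to\infty$. Thus the sufficiency and the uniqueness follow from Theorem \ref{main}. From now on, we assume that $V$ is closed and induces an affine foliated structure. We will extract from the second derivatives of $R_f$ an algebra of localized operators preserving $V$. Sums of conjugates of a compact operator over a discrete set, as used below, are familiar from the theory of Toeplitz algebras; compare \cite{Su}.

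We say that a sequence in $B$ converges \emph{weakly} if it is bounded and converges locally uniformly. Every bounded sequence has a weakly convergent subsequence. Put $\|\chi\|_c=\sup_ze^{c\,d(z,i)}N\chi(z)$. For $\gamma\in\Mob$, write $\gamma\varphi=R_\gamma\varphi$, and let $\gamma\nu$ be the dilatation of $f^\nu\circ\gamma^{-1}$.

Identify $\HH^*$ with the unit disk so that $-i$ corresponds to $0$. Polynomials refer to this model, and they have finite norm $\|\cdot\|_2$. The Fej\'er means of any $\varphi\in B$ converge weakly to $\varphi$.

For $\nu\in\Bel$ and $R=R_{f^\nu}$, define a symmetric bilinear map by
\[
\Theta_\nu(\varphi,\psi)=(dR_0)^{-1}\,d^2R_0(\varphi,\psi).
\]
Since $\Mob$ acts linearly, $\Theta_{\gamma\nu}(\gamma\varphi,\gamma\psi)=\gamma\Theta_\nu(\varphi,\psi)$.

\begin{lemma}\label{theta}
There is $k_0>0$ such that the following hold for coefficients of norm at most $k_0$.
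\begin{enumerate}
\item $\Theta_\nu(V,B)\subset V$.
\item $\|\Theta_\nu(\varphi,\psi)\|_{4/3}\lesssim\|\varphi\|\,\|\psi\|_{3/2}$.
\item If $\nu_n\to\nu$ almost everywhere, and $\varphi_n\to\varphi$ and $\psi_n\to\psi$ weakly, then $\Theta_{\nu_n}(\varphi_n,\psi_n)\to\Theta_\nu(\varphi,\psi)$ weakly.
\item $\Theta_{\nu_0}(\cdot,\psi_0)\ne0$ for some compactly supported $\nu_0$ and some polynomial $\psi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking limits of difference quotients in the closed space $V$, we see that the derivative of any right translation at any point preserves $V$. This applies to $(dR_0)^{-1}$. Differentiating $dR_\psi\varphi\in V$ with respect to $\psi$ gives the assertion.

(2) For $\nu$, $\varphi$ and $\psi$ in fixed small balls, put
\[
H(\varphi,\psi)=R^{-1}\bigl(R(0)+R(\varphi+\psi)-R(\varphi)\bigr).
\]
This is bounded and holomorphic, and $\Theta_\nu$ is its mixed second derivative at $(0,0)$.

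Let $\varphi_1,\varphi_2$ be small, and represent them by \eqref{AW}. Then $R\varphi_1$ and $R\varphi_2$ have Beltrami coefficients whose difference is $\lesssim N(\varphi_1-\varphi_2)\circ(f^\nu)^{-1}$. By shrinking the balls, we may assume that all the maps involved are $K$-quasiconformal with $K^2\le9/8$. Their kernels are then $\lesssim e^{-(2/K)d}$. Proposition \ref{upper} (1) and \eqref{conv} give
\[
\|R\varphi_1-R\varphi_2\|_{c/K}\lesssim\|\varphi_1-\varphi_2\|_c\qquad(0<c<2),
\]
and the same holds for $R^{-1}$. Since $R^{-1}(R(0))=0$, two applications yield $\|H(\varphi,\psi)\|_{4/3}\lesssim\|\psi\|_{3/2}$. The Cauchy formula proves (2).

(3) Under the stated convergence, the coefficients in \eqref{AW} converge pointwise. Hence, the normalized quasiconformal maps and their compositions converge. By normality and the uniqueness of conformal welding, the Bers images converge weakly. Thus the values of $H$ converge weakly, and we apply the Cauchy formula again.

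(4) Suppose not. By (3), $d^2R_f$ vanishes at $0$ for every $f$ of small dilatation. The chain rule for $R_{f\circ g}=R_fR_g$ shows that $d^2R_f$ vanishes at $R_g(0)$ for all small $f$ and $g$. These points fill a neighborhood of $0$, so $R_f$ is affine. Such $f$ generate $\QS$. Hence, a group of affine maps acts transitively on the bounded domain $\beta(T)$. Their linear parts are uniformly bounded, since they map a fixed ball into a fixed bounded set, and so are their inverses. Therefore, $\beta(T)$ contains a ball of fixed radius about each of its points. This contradicts boundedness.
\end{proof}

Let $E$ be the Banach space of all $\chi\in B$ with $e^{(5/4)d(z,i)}N\chi(z)\to0$ as $d(z,i)\to\infty$, with norm $\|\cdot\|_{5/4}$. A weakly convergent sequence that is bounded for $\|\cdot\|_{4/3}$ converges in $E$. The group $\Mob$ acts strongly continuously on $E$, and the polynomials are dense in $E$.

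Let $\mathcal K$ be the Banach algebra of bounded operators $U:B\to E\subset B$ that send weakly convergent sequences to convergent sequences of $E$. These operators are compact, and $\gamma U\gamma'$ depends continuously in norm on $\gamma,\gamma'\in\Mob$. By Lemma \ref{theta}, $U_0=\Theta_{\nu_0}(\cdot,\psi_0)$ is a nonzero element of $\mathcal K$.

Call a family $(\gamma_j)$ in $\Mob$ \emph{discrete} if the number of $j$ with $\gamma_j(i)\in\Delta(z,1)$ is bounded uniformly in $z$. For such a family and a bounded sequence $\chi_j$ in $E$, the sum below converges weakly, and since $5/4>1$,
\begin{equation}\label{sumE}
\Bigl\|\sum_j\gamma_j\chi_j\Bigr\|\le C\sup_j\|\chi_j\|_{5/4},
\end{equation}
where $C$ depends on the family. Let $\mathcal A$ be the set of $U\in\mathcal K$ such that $\sum_j\gamma_jU\gamma_j^{-1}$ preserves $V$ for every discrete family.

\begin{lemma}\label{algebra}
The set $\mathcal A$ is a closed subalgebra of $\mathcal K$, invariant under conjugation by $\Mob$, and it contains $U_0$.
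\end{lemma}

\begin{proof}
By \eqref{sumE}, $\mathcal A$ is a closed linear subspace. It is invariant because $(\gamma_j\gamma)$ is discrete whenever $(\gamma_j)$ is.

Fix a discrete family and $\varphi\in V$. Split the family into finitely many subfamilies, in each of which the points $\gamma_j(i)$ have mutual distances at least $\varrho$. To prove that $U\in\mathcal A$, it suffices to find, for each subfamily, an element of $V$ of the form
\[
\sum_j\gamma_j\bigl(U\gamma_j^{-1}\varphi+\epsilon_j\bigr),\qquad\|\epsilon_j\|_{5/4}=o(1)\ \text{ uniformly as }\varrho\to\infty.
\]
Indeed, we can then add these elements, apply \eqref{sumE} to the whole family, and let $\varrho\to\infty$. The number of subfamilies does not enter the estimate.

For $U_0$, put $\nu=\sum\gamma_j\nu_0$ and $\psi=\sum\gamma_j\psi_0$, with sums over one subfamily. The supports of the $\gamma_j\nu_0$ are disjoint for large $\varrho$. By Lemma \ref{theta},
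\[
V\ni\Theta_\nu(\varphi,\psi)=\sum_j\gamma_j\Theta_{\gamma_j^{-1}\nu}(\gamma_j^{-1}\varphi,\psi_0).
\]
The coefficient $\gamma_j^{-1}\nu$ agrees with $\nu_0$ on $\Delta(i,\varrho/2)$. Parts (2) and (3) of that lemma, with the weak compactness of balls, give the required uniform estimate for $\epsilon_j$.

For $U,U'\in\mathcal A$, the element $(\sum\gamma_jU\gamma_j^{-1})(\sum\gamma_lU'\gamma_l^{-1})\varphi$ of $V$ has the required form for $UU'$, with
\[
\epsilon_j=U\sum_{l\ne j}\gamma_j^{-1}\gamma_lU'\gamma_l^{-1}\varphi.
\]
The inner sum is bounded and tends to $0$ locally uniformly as $\varrho\to\infty$, uniformly in $j$. Since $U\in\mathcal K$, we have $\|\epsilon_j\|_{5/4}=o(1)$.
\end{proof}

In the disk model, put $e_n=c_nz^n$ with $c_n^2=\binom{n+3}3$, and write $\varphi=\sum\lambda_n(\varphi)e_n$. The $e_n$ form an orthonormal basis of the Hilbert space with reproducing kernel $k_w(z)=(1-\bar wz)^{-4}$, on which $\Mob$ acts unitarily. The rotations about $0$ act on the $e_n$ by distinct characters. We write $\chi\otimes\lambda$ for the operator $\varphi\mapsto\lambda(\varphi)\chi$.

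\begin{lemma}\label{rankone}
For every $\chi\in E$, the operator $\chi\otimes\lambda_0$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
The function $(U_0k_w)(z)$ is holomorphic in $z$ and $\bar w$. It is not identically zero, because the polynomials are weakly dense. Hence, it does not vanish identically on the diagonal. This means that some conjugate $U$ of $U_0$ satisfies $\lambda_0(Ue_0)\ne0$.

Averaging $U$ over conjugation by rotations gives a nonzero diagonal operator $D\in\mathcal A$, which is compact on $B$. The Riesz projection for a nonzero eigenvalue $\delta$ is $\Pi=\sum_{n\in Z}e_n\otimes\lambda_n$ for a nonempty finite set $Z$. By the Runge theorem, $\Pi$ is the limit of polynomials $p_l(D)$ in the operator norm on $B$. Then $Dp_l(D)\to\delta\Pi$ in $\mathcal K$, and so $\Pi\in\mathcal A$.

Let $\gamma_r$ act as the pull-back by $(z+r)/(1+rz)$. As $r\to1$, we have $(1-r^2)^{-2}\gamma_re_m\to c_m(1+z)^{-4}$. Therefore,
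\begin{equation}\label{coef}
(1-r^2)^{-2}|\lambda_n(\gamma_re_m)|\to c_mc_n.
\end{equation}
The rotation average of $\Pi\gamma_r\Pi\gamma_r^{-1}\Pi$ is diagonal, with entries $\sum_{m\in Z}|\lambda_n(\gamma_re_m)|^2$ for $n\in Z$. The $c_n$ are strictly increasing, so these entries are nonzero and distinct for $r$ near $1$. A polynomial in this operator then gives $\Pi_n=e_n\otimes\lambda_n\in\mathcal A$ for some $n$.

For $\gamma,\gamma'\in\Mob$, we have
\[
\gamma\Pi_n\gamma^{-1}\gamma'\Pi_n\gamma'^{-1}=\lambda_n(\gamma^{-1}\gamma'e_n)\,(\gamma e_n)\otimes(\lambda_n\gamma'^{-1}).
\]
The scalar factor is real-analytic and not identically zero. By closedness, $(\gamma e_n)\otimes(\lambda_n\gamma'^{-1})\in\mathcal A$ for all $\gamma$ and $\gamma'$. Composing each of them with rotations and integrating against characters, we obtain $\lambda_m(\gamma e_n)\lambda_n(\gamma'^{-1}e_0)\,e_m\otimes\lambda_0\in\mathcal A$. By \eqref{coef}, the scalar here can be made nonzero for each $m$. The density of the polynomials in $E$ completes the proof.
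\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $\Lambda:L^\infty(\HH)\to B$ be the derivative of $\Phi$ at $0$. It commutes with $\Mob$ and satisfies $N(\Lambda\mu)\lesssim P_2\mu$. By \eqref{AW}, $\Lambda(-2y^2\chi(\bar z))=\chi$ for $\chi\in B$.

Let $\varphi\in V$ and $\eps>0$. Choose a maximal $1$-separated subset $\{\gamma_j(i)\}$ of $\{N\varphi\ge\eps\}$. Then $|\lambda_0(\gamma_j^{-1}\varphi)|\gtrsim\eps$. By Lemma \ref{rankone}, for every $\chi\in E$ the sum $\sum\lambda_0(\gamma_j^{-1}\varphi)\gamma_j\chi$ over any subfamily belongs to $V$. Suppose that the $\chi_j$ lie in a compact subset of $E$. Approximating $\chi_j/\lambda_0(\gamma_j^{-1}\varphi)$ by finitely many values and using \eqref{sumE}, we find that $\sum\gamma_j\chi_j\in V$.

Let $\mu\in L^\infty(\HH)$ be supported within a bounded distance of $\{N\varphi\ge\eps\}$. Write $\mu=\sum\gamma_j\mu_j$, with the $\mu_j$ uniformly bounded and supported in a fixed disk. The $\Lambda\mu_j$ are bounded for $\|\cdot\|_2$, and hence relatively compact in $E$. Thus $\Lambda\mu\in V$.

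Let $X$ be the closed linear span of all such $\mu$, as $\varphi\in V$ and $\eps>0$ vary. It is a closed coarse ideal with $\Lambda X\subset V$, and clearly $V\subset B_X$. If $\chi\in B_X$, then $\chi=\Lambda(-2y^2\chi(\bar z))\in V$. Hence, $V=B_X$. Since $P_2X\subset X$, Corollary \ref{criterion} shows that $X$ is admissible.
\end{proof}

If a subspace induces an affine foliated structure, then so does its closure, by the continuity of $R_f$ and the openness of $\beta(T)$. Thus Theorem \ref{closed} determines the closure of every such subspace.

\section{Applications to particular classes}\label{8}

We first show that the range of $p$ in Theorem \ref{Lp} cannot be enlarged. Let $A^p=\{\varphi\in B\mid N\varphi\in L^p(dm)\}$ for $p>0$. This space is zero for $p\le1/2$.

\begin{corollary}
For $1/2<p<\infty$, the space $A^p$ induces an affine foliated structure if and only if $p\ge1$.
\end{corollary}

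\begin{proof}
Let $X=\{u\mid\sum_Iu_I^p<\infty\}$. By subharmonicity, $B_X=A^p$. Condition (i) holds because quasiconformal maps are quasi-isometries. For $p\ge1$, condition (ii) follows from the Schur test. For $p<1$, the subadditivity of $t^p$ gives $P_aX\subset X$ when $ap>1$, and in particular for $a=2$. However, $P_{1/p}1_{Q_I}\notin X$. Now apply Corollary \ref{criterion}.
\end{proof}

Next, we consider decay conditions. Let $\omega:[0,\infty)\to(0,\infty)$ be nonincreasing with $\omega(r)\lesssim\omega(r+1)$. Then $X_\omega=\{u\mid|u|\le C\omega(d(\cdot,i))\text{ for some }C\}$ is a coarse ideal. In the disk model, $e^{-d(z,0)}\asymp1-|z|$. Thus $\omega(r)=e^{-\alpha r}$ with $0<\alpha<1$ defines the Teichm\"uller space $T_0^\alpha$ of $C^{1+\alpha}$ circle diffeomorphisms \cite[Proposition 5.1]{M}.

\begin{corollary}
The ideal $X_\omega$ is admissible if and only if $\omega(r)\lesssim\omega(2r)$. In particular, $T_0^\alpha$ induces no affine foliated structure of $T$ for any $\alpha\in(0,1)$, whereas every logarithmic decay rate $\omega(r)=(1+r)^{-c}$, $c>0$, does.
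\end{corollary}

\begin{proof}
Condition (i) for $h(z)=z|z|^{-1/2}$, applied near the imaginary axis, gives $\omega(r)\lesssim\omega(2r)$. Conversely, this inequality implies (i) by the quasi-isometry property. It also gives $\omega(r')\lesssim\omega(r)(1+|r-r'|)^n$ for some $n$, which implies (ii). For $\omega(r)=e^{-\alpha r}$, we have $P_2X_\omega\subset X_\omega$ by \eqref{conv}, so Corollary \ref{criterion} applies.
\end{proof}

The union of these H\"older ideals over all $\alpha>0$ is admissible, by the quasi-isometry property and \eqref{conv}. This recovers \cite[Theorem 5.3]{M}.

Finally, for $n\ge0$, let $X_n$ consist of those $u$ such that, for every $\eps>0$, the limit set of $\{u^\sharp\ge\eps\}$ on the circle has empty $n$-th derived set. This property of a subset of $\HH$ is preserved by finite unions, bounded neighborhoods and quasiconformal maps. Hence, the $X_n$ form a strictly increasing sequence of closed admissible ideals, with $B_{X_0}=B_0$. Every nonzero coarse ideal contains all bounded functions of compact support. Theorems \ref{main} and \ref{closed} therefore give the following.

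\begin{corollary}
The space $B_0$ is the smallest nonzero closed subspace of $B$ that induces an affine foliated structure. The spaces $B_0=B_{X_0}\subsetneq B_{X_1}\subsetneq\cdots$ all induce such structures, and each quotient $\QS_{X_n}\backslash\QS$ is embedded as a bounded domain in the Banach space $B/B_{X_n}$.
\end{corollary}

\begin{thebibliography}{WM3}

\bibitem[Ah]{Ah} L. V. Ahlfors, Quasiconformal reflections, Acta Math. 109 (1963), 291--301.

\bibitem[As]{As} P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem[AZ]{AZ} K. Astala and M. Zinsmeister, Teichm\"uller spaces and BMOA, Math. Ann. 289 (1991), 613--625.

\bibitem[DE]{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986), 23--48.

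\bibitem[EMS]{EMS} C. J. Earle, V. Markovic and D. Saric, Barycentric extension and the Bers embedding for asymptotic Teichm\"uller space, Contemp. Math. 311 (2002), 87--105.

\bibitem[EN]{EN} C. J. Earle and S. Nag, Conformally natural reflections in Jordan curves with applications to Teichm\"uller spaces, in \emph{Holomorphic Functions and Moduli II}, Springer, 1988.

\bibitem[GL]{GL} F. P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller Theory}, Amer. Math. Soc., 2000.

\bibitem[GS]{GS} F. P. Gardiner and D. Sullivan, Symmetric structures on a closed curve, Amer. J. Math. 114 (1992), 683--736.

\bibitem[Le]{Le} O. Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.

\bibitem[Lu]{Lu} J. Luukkainen, Assouad dimension: antifractal metrization, porous sets, and homogeneous measures, J. Korean Math. Soc. 35 (1998), 23--76.

\bibitem[LS]{LS} J. Luukkainen and E. Saksman, Every complete doubling metric space carries a doubling measure, Proc. Amer. Math. Soc. 126 (1998), 531--534.

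\bibitem[M]{M} K. Matsuzaki, Injectivity of the quotient Bers embedding of Teichm\"uller spaces, arXiv:1709.00336.

\bibitem[Su]{Su} D. Su\'arez, The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$, Indiana Univ. Math. J. 56 (2007), 2185--2232.

\bibitem[TT]{TT} L. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem[Tu]{Tu} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.

\bibitem[VK]{VK} A. L. Vol'berg and S. V. Konyagin, On measures with the doubling condition, Math. USSR-Izv. 30 (1988), 629--638.

\bibitem[WM1]{WM1} H. Wei and K. Matsuzaki, BMO Teichm\"uller spaces and their quotients with complex and metric structures, arXiv:1811.08785.

\bibitem[WM2]{WM2} H. Wei and K. Matsuzaki, Teichm\"uller spaces of piecewise symmetric homeomorphisms on the unit circle, arXiv:1908.08798.

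\bibitem[WM3]{WM3} H. Wei and K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\geqslant1$, arXiv:2210.04720.

\bibitem[WZ]{WZ} H. Wei and M. Zinsmeister, Carleson measures and chord-arc curves, arXiv:1707.07053.

\bibitem[Y]{Y} M. Yanagishita, Introduction of a complex structure on the $p$-integrable Teichm\"uller space, Ann. Acad. Sci. Fenn. Math. 39 (2014), 947--971.

\end{thebibliography}

\end{document}
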